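\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\df}{{\rm def}}
\newcommand{\vd}{{\rm vd}_{p}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Finitely presented groups of irrational virtual deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$ we construct a finitely presented residually $p$-finite group in which the normalized deficiency of finite index normal subgroups converges, along every residual chain, to the same irrational number. We also show that the $p$-virtual deficiencies of finitely presented groups are exactly the lower semicomputable real numbers. This answers a question of L\"uck and Osin.
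\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely presented group and let $\df(G)$ be its deficiency, the largest value of the number of generators minus the number of relators in a finite presentation of $G$. For a prime $p$, L\"uck and Osin \cite{LO} introduced the \emph{$p$-virtual deficiency}
\begin{equation}\label{vd}
\vd(G)=\sup\frac{\df(H)-1}{[G:H]},
\end{equation}
where $H$ runs over the normal subgroups of $p$-power index. They used it to construct residually finite torsion groups with positive first $L^2$-Betti number. They asked whether the supremum in (\ref{vd}) is always attained and whether it is always rational.

The group $\Z^3$ shows that the supremum need not be attained, so the substance of the question is rationality. If $G$ is infinite, every finite index subgroup $H$ satisfies
\begin{equation}\label{morse}
\frac{\df(H)-1}{[G:H]}\le b_1^{(2)}(G)-b_2^{(2)}(G)
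\end{equation}
by \cite[Lemma 7.22]{Lueck} and multiplicativity of $L^2$-Betti numbers. Irrational $L^2$-Betti numbers are known to exist \cite{Aus,Gra,LW,PSZ}, and so are irrational homology gradients over finite fields \cite{GS}. However, such invariants bound the deficiency only from above. To compute it one also has to exhibit presentations of finite index subgroups with an irrational proportion of relators. A linear dependence between relators does not in general allow one to remove any of them (see \cite{BBMN} for presentations with a relation gap).

Our first result is the following.

\begin{thm}\label{main1}
For every prime $p$ there is a finitely presented residually $p$-finite group $G$ such that the number $\rho=b_1^{(2)}(G)-b_2^{(2)}(G)$ is positive and irrational, and
\begin{equation}\label{limit}
\lim_{i\to\infty}\frac{\df(N_i)}{[G:N_i]}=\rho
\end{equation}
for every chain $N_1\ge N_2\ge\ldots$ of finite index normal subgroups of $G$ with trivial intersection. In particular, $\vd(G)=\rho$.
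\end{thm}

Up to the choice of sign, the limit in (\ref{limit}) is the \emph{deficiency gradient} of Ab\'ert and Gaboriau. It has been computed for limit groups, for generalized Thompson groups and for several other classes \cite{BK,KN,Koc}; see also \cite[Section 4]{Survey}. All previously computed values that we know of are rational.

Without residual finiteness, the set of values of $\vd$ can be described completely. A real number is \emph{lower semicomputable} if it is the supremum of a computable sequence of rational numbers.

\begin{thm}\label{main2}
Let $p$ be a prime. A real number is the $p$-virtual deficiency of a finitely presented group if and only if it is lower semicomputable.
\end{thm}

Thus $\vd(G)$ can be equal to $\sqrt2$, to $\pi$, or to a non-computable number. For comparison, Pappas \cite{Pap} showed that every positive real number is the $p$-gradient of a finitely generated group.

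We stress what is not proved here. The harder question of whether the \emph{first} $L^2$-Betti number of a finitely presented group can be irrational (compare \cite{GS}) is one that we were not able to settle. In Theorem \ref{main1} this number equals $2$, and the irrationality comes from $b_2^{(2)}$.

Several ingredients of the proof of Theorem \ref{main1} are known. The connection between lamplighter groups and percolation clusters is due to Dicks and Schick \cite{DS} and to Lehner, Neuhauser and Woess \cite{LNW}. Right-angled Artin groups shift homology by one degree, as in \cite{DL,AOS}. Cells with infinite abelian stabilizers are negligible in finite covers, a principle developed in \cite{ABFG}. The step that produces the presentations is Lemma \ref{force}. It shows that the linear equations describing percolation can be solved one unknown at a time, starting from an asymptotically minimal set of unknowns. This process is a version of zero forcing \cite{AIM}, and it remains valid when the unknowns do not commute.

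\section{Estimating the deficiency of graph-wreath products}

For a flag simplicial complex $L$, we denote by $A(L)$ the right-angled Artin group generated by the vertices of $L$, in which adjacent vertices commute. For a simplex $\sigma$ of $L$, let $A_\sigma$ be the free abelian subgroup generated by the vertices of $\sigma$. We set $A_\emptyset=\{1\}$.

\begin{defn}
Let $B$ be a group. An \emph{admissible $B$-complex} is a connected flag complex $L$ of dimension at most $2$ with a simplicial action of $B$ such that
\begin{enumerate}
\item[(a)] there are finitely many orbits of simplices;
\item[(b)] $B$ fixes a vertex $o$, and all other simplices have trivial stabilizers;
\item[(c)] adjacent vertices lie in different orbits.
\end{enumerate}
\end{defn}

By (a) and (b), every vertex other than $o$ has finite valence. Throughout this section $B$ is finitely presented, $L$ is an admissible $B$-complex, $A=A(L)$, and
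$$
G=A\rtimes B,
$$
where $B$ permutes the generators of $A$. Such groups are called graph-wreath products \cite{KM}.

\begin{lem}\label{fp}
The group $G$ is finitely presented. If $B$ is residually $p$-finite, then so is $G$.
\end{lem}

\begin{proof}
Let $F$ be the free group on a set of representatives of the orbits of vertices other than $o$. Then $G$ is obtained from $(B\times\langle o\rangle)*F$ by adding one commutator for each orbit of edges. This proves the first claim.

Since $G$ maps onto $B$, for the second claim it suffices to consider a nontrivial element $a\in A$. It is a word in a finite set $V$ of vertices. There are only finitely many $b\in B$ such that $bu$ is equal or adjacent to $v$ for some $u,v\in V\setminus\{o\}$. Choose $B'\lhd B$ of $p$-power index containing no such $b\ne1$. Let $\Gamma$ be the finite graph whose vertices are the $B'$-orbits of vertices of $L$, two orbits being joined if they contain adjacent vertices. It has no loops by (c). The subgraph spanned by $V$ embeds in $\Gamma$ as an induced subgraph, so $a$ survives in $A(\Gamma)\rtimes B/B'$. The group $A(\Gamma)$ is residually torsion-free nilpotent \cite{DK} and finitely generated, hence residually $p$-finite. Therefore so is its extension by the finite $p$-group $B/B'$.
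\end{proof}

The next lemma is an equivariant form of a computation of Davis and Leary \cite{DL}.

\begin{lem}\label{betti}
For all $j\ge1$, we have $b_j^{(2)}(G)=b_{j-1}^{(2)}(L,o;B)$.
\end{lem}

\begin{proof}
Let $\mathcal U$ be the algebra of operators affiliated to the von Neumann algebra of $G$, so that $b_j^{(2)}(G)=\dim_{\mathcal U}H_j(G;\mathcal U)$; see \cite[Chapter 8]{Lueck}. Every vertex $v$ has infinite order in $G$. Hence $v-1$ is invertible in $\mathcal U$.

Let $C_*$ be the cellular chain complex of the universal cover of the Salvetti complex of $A$. It is a resolution of $\Z$ by $\Z G$-modules. The module $C_j$ is free over $\Z A$ on the oriented simplices of $L$ with $j$ vertices, and
$$
\partial[v_1,\ldots,v_j]=\sum_{i=1}^j(-1)^{i-1}(v_i-1)[v_1,\ldots,\widehat{v_i},\ldots,v_j].
$$
Thus $H_*(G;\mathcal U)$ is the hyperhomology of $B$ with coefficients in the complex $\mathcal U\otimes_{\Z A}C_*$, on which $B$ acts by $b(w\otimes\sigma)=wb^{-1}\otimes b\sigma$. The map
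$$
w\otimes\sigma\longmapsto w\prod_{v\in\sigma}(v-1)\otimes\sigma
$$
is a $B$-equivariant isomorphism from this complex to $\mathcal U\otimes_\Z\widetilde C_{*-1}(L)$, where $\widetilde C_*(L)$ is the augmented simplicial chain complex. The projection $\widetilde C_*(L)\to C_*(L,o)$ is a quasi-isomorphism, and $C_*(L,o)$ consists of free $\Z B$-modules. Consequently
$$
H_j(G;\mathcal U)\cong H_{j-1}\bigl(\mathcal U\otimes_{\Z B}C_*(L,o)\bigr).
$$
The claim follows, as induction from $B$ to $G$ preserves dimension.
\end{proof}

Since $B$ fixes $o$, it acts on $\pi_1(L,o)$.

\begin{lem}\label{pres}
There is a constant $C$, depending only on $B$ and $L$, with the following property. Let $N\lhd G$ have finite index, let $B'=N\cap B$, and suppose that every vertex of $L$ has order at least $m$ in $G/N$. If $\pi_1(L,o)$ is normally generated by $s$ orbits of $B'$, then
$$
\frac{\df(N)}{[G:N]}\ge-\frac{s}{[B:B']}-\frac Cm.
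$$
\end{lem}

\begin{proof}
Set $n=[G:N]$. Let $D$ be the geometric realization of the set of cosets $aA_\sigma$, ordered by inclusion, where $a\in A$ and $\sigma$ is a possibly empty simplex of $L$. Since $A$ is the direct limit of the groups $A_\sigma$, the complex $D$ is simply connected \cite[II.12.20]{BH}. The group $G$ acts on $D$ without inversions.

Let $D^\circ$ be the subcomplex spanned by the cosets with $\sigma\ne\emptyset$. The remaining vertices are pairwise non-adjacent and form a single orbit $G/B$. The link of the vertex $\{1\}$ is the barycentric subdivision of $L$, which we identify with $L$. Thus $D$ is obtained from $D^\circ$ by attaching cones over the connected subcomplexes $gL$, $g\in G/B$. In particular, $D^\circ$ is connected.

There are finitely many $G$-orbits of simplices in $D^\circ$. The stabilizer of the vertex $A_o$ is $B\times\langle o\rangle$. The stabilizer of any other simplex $A_{\sigma_0}<\ldots<A_{\sigma_j}$ is $A_{\sigma_0}$, which is free abelian of rank at most $3$. Each of these stabilizers $P$ contains a vertex of $L$. Hence the corresponding $G$-orbit splits into $n/[P:P\cap N]\le n/m$ orbits of $N$.

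Let $\widetilde N$ be the group of lifts of elements of $N$ to the universal cover of $D^\circ$. There is an exact sequence
$$
1\to\pi_1(D^\circ)\to\widetilde N\to N\to1,
$$
and the action of $\widetilde N$ on the universal cover has the same quotient and stabilizers as the action of $N$ on $D^\circ$. By \cite[Theorem 1]{Bro}, $\widetilde N$ has a finite presentation with the following relators: those of the stabilizer, for each orbit of vertices; one for each generator of the stabilizer, for each orbit of edges; and one for each orbit of triangles.

The simplices with abelian stabilizers listed above contribute $O(n/m)$ relators. Now let $P=B\times\langle o\rangle$. Then $P\cap N$ is a central extension, with infinite cyclic kernel, of a subgroup of index at most $[P:P\cap N]/m$ in $B$. By the Reidemeister--Schreier theorem, $P\cap N$ has a finite presentation with $O([P:P\cap N]/m)$ relators. So these vertices also contribute $O(n/m)$ relators in total. We conclude that $\widetilde N$ has a finite presentation with at most $Cn/m$ relators.

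By van Kampen's theorem, $\pi_1(D^\circ)$ is normally generated by the loops contained in the subcomplexes $gL$. Let $\gamma_1,\ldots,\gamma_s$ represent the given orbits in $\pi_1(L,o)$, and let $g_1,\ldots,g_\nu$ represent $N\backslash G/B$, where $\nu=n/[B:B']$. Loops in the same $N$-orbit define elements of $\pi_1(D^\circ)$ that are conjugate in $\widetilde N$. As $g_iB'g_i^{-1}\le N$, it follows that the $\nu s$ loops $g_i\gamma_j$ generate $\pi_1(D^\circ)$ as a normal subgroup of $\widetilde N$. Therefore $N$ has a finite presentation with at most $\nu s+Cn/m$ relators.
\end{proof}

\section{Percolation and forcing sets in lamplighter groups}

Fix a prime $p$, a nonempty finite set $J$, and an integer $d\ge1$. We call the elements of $\Z^2\times J$ \emph{lamps} and the elements of $\Z^2\times\{1,\ldots,d\}$ \emph{sites}. A \emph{link} is a triple $(u,v,\alpha)$, where $u\ne v$ are sites and $\alpha$ is a finite set of lamps. A \emph{mark} is a pair $(v,\alpha)$ consisting of a site and a finite set of lamps.

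\begin{defn}
A \emph{model} $\mathcal M$ is a union of finitely many $\Z^2$-orbits of links and marks. Light each lamp independently with probability $1/p$. A link or a mark of $\mathcal M$ is \emph{open} if all its lamps are lit. A \emph{cluster} is a connected component of the graph formed by the sites and the open links. It is \emph{free} if it is finite and none of its sites carries an open mark. Let $w(v)=1/|Y|$ if the cluster $Y$ of $v$ is free, and $w(v)=0$ otherwise. The \emph{density of free clusters} is
$$
\kappa(\mathcal M)=\sum_{i=1}^d\E\,w(0,i).
$$
\end{defn}

Let $K$ be the direct sum of copies of $\Z/p$ indexed by the lamps, and let $\Lambda=K\rtimes\Z^2$. The following embedding goes back to Baumslag \cite{Bau}.

\begin{lem}\label{baum}
The group $\Lambda$ embeds in a finitely presented residually $p$-finite group $B$.
\end{lem}

\begin{proof}
Let $f(X)=1-X+X^2$ and $R=\Fp[x^{\pm1},y^{\pm1},f(x)^{-1},f(y)^{-1}]$. Let the free abelian group $Q$ with basis $x,s,y,t$ act on $R$ by multiplication by $x,f(x),y,f(y)$, respectively. Then $B=R^J\rtimes Q$ contains
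$$
\Fp[x^{\pm1},y^{\pm1}]^J\rtimes\langle x,y\rangle=\Lambda.
$$
Since $f(1)=1$, the ideal $\mathfrak m=(x-1,y-1)$ is proper, and $\bigcap_j\mathfrak m^j=0$. The group $Q$ acts on the finite ring $R/\mathfrak m^j$ through the $p$-group $1+\mathfrak m/\mathfrak m^j$. Hence the groups $(R/\mathfrak m^j)^J\rtimes Q/Q^{p^i}$, with $i$ large compared to $j$, are finite $p$-quotients of $B$ that separate its elements.

By the theorem of Bieri and Strebel \cite[Theorem A and Proposition 2.1]{BS}, $B$ is finitely presented provided that the following holds. For every nonzero homomorphism $\chi\colon Q\to\mathbb R$, there is $\lambda\in\Z Q$ that acts as the identity on $R$ and is supported in $\{\chi>0\}$ or in $\{\chi<0\}$. By symmetry we may assume that $\chi$ is nonzero on $\langle x,s\rangle$. The element $\mu=s-1+x-x^2$ annihilates $R$. On the set $\{s,1,x,x^2\}$, either the minimum or the maximum of $\chi$ is attained at a single element $g$. Then $\lambda=1\pm g^{-1}\mu$ has the required properties for one choice of the sign.
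\end{proof}

Fix $B$ as in Lemma \ref{baum} and a model $\mathcal M$, and write $\kappa=\kappa(\mathcal M)$. Let $\Omega=B\times\{1,\ldots,d\}$, with $B$ acting on the left. We regard the sites as elements of $\Omega$. For a finite set of lamps $\alpha$, let $K_\alpha\le K$ be the subgroup supported on $\alpha$ and let $\nu_\alpha\in\Z B$ be the sum of its elements. By a \emph{relation} we mean an element of $\Z\Omega$ of the form
\begin{equation}\label{rel}
b\,\nu_\alpha(u-v)\qquad\text{or}\qquad b\,\nu_\alpha v,
\end{equation}
where $b\in B$ and $(u,v,\alpha)$ is a link, respectively $(v,\alpha)$ is a mark, of $\mathcal M$. Each relation is a sum of distinct elements of $\Omega$, called its \emph{terms}, with coefficients $\pm1$. There are finitely many $B$-orbits of relations.

We construct a $2$-complex $X$ with one vertex $o$ and one loop for each element of $\Omega$. For a representative of each orbit of relations, multiply its terms in some order, using the coefficients as exponents. Attach a free $B$-orbit of $2$-cells along the translates of the resulting word. Then $B$ acts freely on $X\setminus\{o\}$. A sufficiently high barycentric subdivision of $X$ is an admissible $B$-complex.

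\begin{lem}\label{dim}
We have $b_1^{(2)}(X,o;B)=\kappa$.
\end{lem}

\begin{proof}
This is the Fourier transform argument of \cite{DS,LNW}. The number $b_1^{(2)}(X,o;B)$ is the von Neumann dimension of the orthogonal complement of the relations in $\ell^2(\Omega)$. Since induction preserves dimension, we may replace $B$ by $\Lambda$. Then $\ell^2(\Omega)=L^2(\widehat K;\ell^2(\text{sites}))$.

Given $\omega\in\widehat K$, call a lamp lit if $\omega$ is trivial on the corresponding copy of $\Z/p$. With respect to the Haar measure, the lamps are lit independently with probability $1/p$. The Fourier transform of $\nu_\alpha$ is nonzero at $\omega$ exactly when all lamps of $\alpha$ are lit. So a family $(f_\omega)$ is orthogonal to all relations if and only if, for almost every $\omega$, the function $f_\omega$ is constant on clusters and vanishes at the sites carrying open marks. The normalized indicator functions of the free clusters form an orthonormal basis of the space of such square-summable functions. The orthogonal projection onto this space has diagonal entries $w(v)$, and taking the trace gives $\kappa$.
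\end{proof}

\begin{defn}
The \emph{closure} of $S\subseteq\Omega$ is the smallest set $\overline S\supseteq S$ with the following property: if all terms of a relation except possibly one belong to $\overline S$, then all of them do. We call $S$ \emph{forcing} if $\overline S=\Omega$.
\end{defn}

Every letter occurs at most once in the boundary word of a $2$-cell of $X$. Hence the loops of a forcing set normally generate $\pi_1(X,o)$.

\begin{lem}\label{force}
For every $\e>0$ there is a finite set $\Phi\subseteq B\setminus\{1\}$ with the following property. If $B'\lhd B$ has finite index and $B'\cap\Phi=\emptyset$, then there is a $B'$-invariant forcing set consisting of at most $(\kappa+\e)[B:B']$ orbits.
\end{lem}

\begin{proof}
We first work in a box. Let $Q_n=\{0,\ldots,n-1\}^2\subset\Z^2$ and put
$$
K_n=K_{Q_n\times J},\qquad V_n=Q_n\times\{1,\ldots,d\},\qquad F_n=K_nQ_n\subset\Lambda.
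$$
Call a link or a mark \emph{inner} if all its sites and lamps lie over $Q_n$. Write the coordinates of $k\in K_n$ as digits in $\{0,\ldots,p-1\}$, and call a lamp lit in $k$ if its digit is $p-1$. For a uniformly random $k$, the lamps are again lit independently with probability $1/p$. Using only inner links and marks, every $k$ defines clusters and free clusters in $V_n$. Let $\kappa_nn^2$ be the average number of free clusters.

We claim that
\begin{equation}\label{kn}
\limsup_{n\to\infty}\kappa_n\le\kappa.
\end{equation}
The number of free clusters is the sum over $v\in V_n$ of the analogues $w_n(v)$ of $w(v)$. Fix $r\ge1$. If $v$ is far enough from the boundary of the box, depending only on $r$ and $\mathcal M$, then either its cluster in $V_n$ has more than $r$ sites or $w_n(v)=w(v)$. Thus $\E\,w_n(v)\le\E\,w(v)+1/r$ for all but $O(n)$ sites $v\in V_n$. This gives (\ref{kn}).

For each $k\in K_n$, choose one site $v$ in each free cluster of $k$. Let $S_n\subset\Omega$ be the set of all elements $kv$ so obtained. Then $|S_n|=\kappa_n|F_n|$. We show that
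\begin{equation}\label{box}
\overline{S_n}\supseteq K_nV_n=F_n\times\{1,\ldots,d\}
\end{equation}
by proving $kV_n\subseteq\overline{S_n}$ by induction on the sum of the digits of $k$. Let $(u,v,\alpha)$ be an inner link that is open in $k$. The terms of the relation $k\nu_\alpha(u-v)$ are the elements $k'u$ and $k'v$ with $k'\in kK_\alpha$. All digits of $k$ on $\alpha$ equal $p-1$, so every such $k'\ne k$ has smaller digit sum. By the inductive hypothesis, all terms other than $ku$ and $kv$ lie in $\overline{S_n}$. Hence $ku\in\overline{S_n}$ if and only if $kv\in\overline{S_n}$. In the same way, $kv\in\overline{S_n}$ whenever $v$ carries an inner mark that is open in $k$. Every cluster of $k$ contains either such a site or a chosen site. This completes the induction.

Next we nearly tile $B/B'$ by translates of $F_n$. Fix $n$ with $\kappa_n\le\kappa+\e/2$, a nontrivial element $a\in K$, and a large number $M$. Let $\Phi$ consist of $K_n\setminus\{1\}$ and the elements $aza^{-1}z^{-1}$, where $z\in\Z^2$ and $0<|z|\le M$. Suppose that $B'\cap\Phi=\emptyset$, and let $Z$ be the image of $B'\cap\Lambda$ in $\Z^2$. If $kz\in B'$ with $k\in K$, then $B'$ contains $a(kz)a^{-1}(kz)^{-1}=aza^{-1}z^{-1}$. Thus $Z$ is a finite index sublattice with no nonzero vectors of length at most $M$.

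A reduced basis of $Z$ spans a fundamental parallelogram with sides longer than $M$ and angles between $\pi/3$ and $2\pi/3$. Let $Y$ be the set of those $y\in n\Z^2$ for which $y+Q_n$ lies in its interior. These boxes embed disjointly in $\Z^2/Z$ and cover all but a proportion $O(n/M)$ of it. We choose $M$ so that this proportion is at most $\e/2d$.

We use bars for images in $\bar B=B/B'$. We have $\bar\Lambda/\bar K=\Z^2/Z$ and $\bar K_n\cong K_n$. Let $U\subset B$ be the set of products $ryc$, where $r$ runs over representatives of $\bar B/\bar\Lambda$, $y$ runs over $Y$, and $c\in K$ runs over representatives of $\bar K/\bar K_n$. The sets $uF_n$, $u\in U$, embed disjointly in $\bar B$ and cover all but a proportion at most $\e/2d$ of it. By (\ref{box}), the $B'$-invariant set
$$
S=B'US_n\;\cup\;\bigl((B\setminus B'UF_n)\times\{1,\ldots,d\}\bigr)
$$
is forcing. It consists of at most $(\kappa_n+\e/2)[B:B']$ orbits.
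\end{proof}

\section{Residually finite groups with irrational virtual deficiency}

Combining the last two sections, we obtain a general statement from which Theorem \ref{main1} will follow.

\begin{thm}\label{model}
For every prime $p$, every model $\mathcal M$, and every integer $k\ge0$, there is a finitely presented residually $p$-finite group $G$ such that $b_1^{(2)}(G)=k$, $b_2^{(2)}(G)=\kappa(\mathcal M)$, and
$$
\lim_{i\to\infty}\frac{\df(N_i)}{[G:N_i]}=k-\kappa(\mathcal M)=\vd(G)
$$
for every chain $\{N_i\}$ of finite index normal subgroups with trivial intersection.
\end{thm}

\begin{proof}
Let $B$ and $X$ be as in Section 3, let $L$ be an admissible subdivision of $X$, and let $G_0=A(L)\rtimes B$. Let $G$ be the free product of $G_0$ and a free group of rank $k$. By Lemma \ref{fp}, $G_0$ is finitely presented and residually $p$-finite. Both properties pass to free products, so they hold for $G$. By Lemmas \ref{betti} and \ref{dim}, $b_1^{(2)}(G_0)=0$ and $b_2^{(2)}(G_0)=\kappa$. Hence $G$ has the stated $L^2$-Betti numbers.

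Let $M_i=N_i\cap G_0$ and $B_i=N_i\cap B$, and fix $\e>0$. For all large $i$, Lemma \ref{force} shows that $\pi_1(L,o)$ is normally generated by at most $(\kappa+\e)[B:B_i]$ orbits of $B_i$. The vertices of $L$ have infinite order and fall into finitely many conjugacy classes, so their orders in $G_0/M_i$ tend to infinity uniformly. Applying Lemma \ref{pres} and letting $\e\to0$, we obtain
$$
\liminf_{i\to\infty}\frac{\df(M_i)-1}{[G_0:M_i]}\ge-\kappa.
$$

Let $n_i=[G:N_i]$ and $l_i=n_i/[G_0:M_i]$. By the Kurosh theorem, $N_i$ is the free product of $l_i$ copies of $M_i$ and a free group of rank $kn_i-l_i+1$. Therefore
$$
\frac{\df(N_i)-1}{n_i}\ge k+\frac{\df(M_i)-1}{[G_0:M_i]}.
$$
Together with (\ref{morse}), this shows that the limit exists and equals $k-\kappa$. Taking a chain of subgroups of $p$-power index and using (\ref{morse}) once more, we get $\vd(G)=k-\kappa$.
\end{proof}

\begin{lem}\label{irr}
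For every prime $p$ there is a model $\mathcal M$ with $d\le2$ such that $\kappa(\mathcal M)$ is irrational.
\end{lem}

\begin{proof}
We construct two models and show that at least one of them has irrational density. At each vertex of the square lattice there are four half-edges, pointing north, east, south and west. A \emph{symbol} is one of the following ten pairs of coloured half-edges.
\begin{enumerate}
\item[(i)] Eight \emph{passing} symbols: one of south and west together with one of north and east, both red or both blue.
\item[(ii)] The \emph{bottom} symbol: east red and north blue.
\item[(iii)] The \emph{top} symbol: south red and west blue.
\end{enumerate}
Let $J$ consist of the ten symbols and ten \emph{auxiliary} elements.

The model $\mathcal M_1$ has $d=1$. For every $z\in\Z^2$ and any two distinct symbols $\sigma,\sigma'$, it has a mark at $z$ with lamps $(z,\sigma)$ and $(z,\sigma')$. Suppose that $z$ and $z'$ are adjacent, and that a symbol $\sigma$ at $z$ and a symbol $\sigma'$ at $z'$ contain the two halves of the edge $zz'$ with the same colour. Then $\mathcal M_1$ has a link between $z$ and $z'$ whose lamps are $(z,\sigma)$, $(z',\sigma')$, and all auxiliary lamps at $z$ and $z'$.

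At each site of a free cluster at most one symbol is lit. So a free cluster is either a path, possibly a single site, or a simple closed polygon. Consider a polygon. Orient its red edges north or east and its blue edges south or west. These orientations agree along the polygon. At a passing symbol the direction of travel stays in $\{0,\pi/2\}$ or stays in $\{\pi,3\pi/2\}$. At a top symbol it turns from $\pi/2$ to $\pi$, and at a bottom symbol from $3\pi/2$ to $2\pi$. The turning number of the polygon is therefore the number of its bottom symbols. Since the polygon is simple, there is exactly one bottom symbol and one top symbol.

It follows that the polygon is a \emph{staircase polygon}: the union of two paths with north and east steps that meet only at their common endpoints. Conversely, every staircase polygon has a unique labelling by symbols. By \cite{Pol}, the number of staircase polygons with $2n$ vertices, $n\ge2$, counted up to translation, is the Catalan number $\frac1n\binom{2n-2}{n-1}$.

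A given staircase polygon is a free cluster exactly when, at each of its sites, the prescribed symbol and the ten auxiliary lamps are lit and the other nine symbols are not. This has probability $q^{2n}$, where
$$
q=p^{-11}(1-1/p)^9=(p-1)^9/p^{20}.
$$
Hence the contribution of polygons to $\kappa(\mathcal M_1)$ is
$$
\delta=\sum_{n\ge2}\frac1n\binom{2n-2}{n-1}q^{2n}=\frac{1-\sqrt{1-4q^2}}2-q^2.
$$
Since $0<4(p-1)^{18}<p^{20}$, the integer $p^{40}(1-4q^2)=p^{40}-4(p-1)^{18}$ lies strictly between $(p^{20}-1)^2$ and $(p^{20})^2$. Thus $\delta$ is irrational.

The model $\mathcal M_2$ has $d=2$ and is a double cover of $\mathcal M_1$ with the same lamps. Each mark is lifted to both sheets. Each link is lifted to two links. The lifts interchange the sheets if the link is the red edge of a bottom symbol, and preserve the sheets otherwise. A free cluster of $\mathcal M_1$ that is a path lifts to two free clusters. One that is a polygon lifts to a single free cluster of twice the size. All clusters over a non-free cluster are non-free. Therefore
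$$
\kappa(\mathcal M_2)=2\kappa(\mathcal M_1)-\delta,
$$
and the two densities cannot both be rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Apply Theorem \ref{model} with $k=2$ to the model given by Lemma \ref{irr}. The number $\rho=2-\kappa(\mathcal M)$ is irrational, and it is positive because $\kappa(\mathcal M)\le d\le2$.
\end{proof}

\begin{rem}
For $p=2$ one can also apply Theorem \ref{model} to the model with one lamp and one link for each edge of $\Z^2$ and no marks. Then $\kappa$ is the number of clusters per site in critical bond percolation. Its value according to \cite{TL,ZFA} is $(3\sqrt3-5)/2$. We have not used this evaluation.
\end{rem}

\section{Groups with prescribed virtual deficiency}

Let $B$ be the group from Lemma \ref{baum} with $|J|=1$, and let $B_1=B\times\Z$. For an $\Fp B_1$-module $T$ and a subgroup $B'\le B_1$, we denote by $T_{B'}$ the space of coinvariants.

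\begin{lem}\label{module}
Suppose that $c>0$ and that $-c$ is lower semicomputable. Then there is a finitely generated recursively presented $\Fp B_1$-module $T$ with the following properties.
\begin{enumerate}
\item[(a)] For every $B'\lhd B_1$ of $p$-power index, $\dim_{\Fp}T_{B'}\ge c[B_1:B']$.
\item[(b)] For every $\e>0$ there is $B_0\lhd B$ of $p$-power index such that, for each of the subgroups $B'=B_0\times p^m\Z$, the $\Fp B'$-module $T$ is generated by at most $(c+\e)[B_1:B']$ elements.
\end{enumerate}
\end{lem}

\begin{proof}
Adding a free summand of rank one to $T$ increases $c$ by $1$, and free modules settle the case $c\in\Z$. So we may assume that $0<c<1$. Let $1=q_0>q_1>\ldots$ be a computable sequence of rational numbers converging to $c$. Put $c_0=1$. Inductively, let $n_j$ be the least positive integer such that
$$
c_j=c_{j-1}(1-p^{-n_j})\ge q_j.
$$
It exists because $c_{j-1}\ge q_{j-1}>q_j$. Since $c_j\ge c>0$ for all $j$, we have $n_j\to\infty$. Minimality then gives $c_{j-1}(1-p^{1-n_j})<q_j$ for large $j$. Hence $c_j$ decreases to $c$.

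Choose a computable sequence of pairwise disjoint sets of lamps $\alpha_j$ with $|\alpha_j|=n_j$. Let $T_j$ be the quotient of $\Fp B_1$ by the left ideal generated by $\nu_{\alpha_1},\ldots,\nu_{\alpha_j}$, and let $T=\varinjlim T_j$. The module $T_j$ is induced from the module
$$
\bigotimes_{i\le j}\Fp K_{\alpha_i}/\Fp\nu_{\alpha_i}
$$
over the finite group $E_j=K_{\alpha_1}\times\ldots\times K_{\alpha_j}$. This module has dimension $c_j|E_j|$. So if $B'\lhd B_1$ has finite index and $B'\cap E_j=\{1\}$, then $T_j$ is a free $\Fp B'$-module of rank $c_j[B_1:B']$. As $T$ is a quotient of $T_j$ and $B$ is residually $p$-finite, this proves (b).

Now let $B'$ be as in (a). Since coinvariants are finite-dimensional, $T_{B'}=(T_j)_{B'}$ for some $j$. Choose $B''\le B'$, normal of $p$-power index in $B_1$, with $B''\cap E_j=\{1\}$. The ring $\Fp[B'/B'']$ is local, so Nakayama's lemma gives
$$
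[B':B'']\dim(T_j)_{B'}\ge\dim(T_j)_{B''}=c_j[B_1:B''].
$$
This implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $G$ be finitely presented. The supremum in (\ref{vd}) is finite by Schreier's bound on the number of generators of a subgroup. One can enumerate the normal subgroups of $p$-power index, compute a presentation of each, and enumerate all their finite presentations by Tietze transformations. Hence $\vd(G)$ is lower semicomputable.

Conversely, write a given lower semicomputable number as $k-c$, where $k\ge0$ is an integer and $c>0$. Let $T$ be the module from Lemma \ref{module}. The group $W=T\rtimes B_1$ is finitely generated and recursively presented, so it embeds in a finitely presented group $S$ by Higman's theorem \cite{Hig}. We may assume that $S$ is perfect. Indeed, $S*\Z$ is generated by finitely many elements of infinite order, and we can amalgamate each of them with an element of infinite order in its own copy of a finitely presented perfect group.

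Embed $W$ in $P=S\times B_1$, using the inclusion $W\to S$ and the projection $W\to B_1$. Let $F$ be a free group of rank $k$ and put
$$
G=\langle P,t\mid t^{-1}wt=w,\ w\in W\rangle*F.
$$
The group $G$ is finitely presented because $W$ is finitely generated. We show that $\vd(G)=k-c$.

Let $H\lhd G$ have $p$-power index $n$, and set $B'=H\cap B_1$ and $l=n/[B_1:B']$. As $S$ is perfect, it is contained in $H$. Hence $H\cap P=S\times B'$ and $H\cap W=T\rtimes B'$. By Bass--Serre theory, $H$ is the fundamental group of a connected graph of groups with $l$ vertex groups isomorphic to $S\times B'$, $l$ edge groups isomorphic to $T\rtimes B'$, and $kn$ trivial edge groups. With coefficients in $\Fp$, the Mayer--Vietoris sequence reads
$$
H_2(H)\to\bigl(T_{B'}\oplus H_1(B')\bigr)^l\to H_1(B')^l\to H_1(H)\to\Fp^{kn+1}\to0.
$$
Using Lemma \ref{module}(a), we obtain
$$
\df(H)-1\le\dim H_1(H)-\dim H_2(H)-1\le kn-l\dim T_{B'}\le(k-c)n.
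$$
Thus $\vd(G)\le k-c$.

For the opposite inequality, fix $\e>0$ and let $B'=B_0\times p^m\Z$ be as in Lemma \ref{module}(b). Let $H$ be the preimage of $B'$ under the retraction $G\to B_1$ that kills $S$, $t$ and $F$. Then $n=[B_1:B']$ and $l=1$. So $H$ is the free product of a free group of rank $kn$ and
$$
\langle S\times B',t\mid t^{-1}wt=w,\ w\in T\rtimes B'\rangle.
$$
The isomorphism types of $B'$ and $S\times B'$ do not depend on $m$. The group $T\rtimes B'$ is generated by $B'$ and at most $(c+\e)n$ further elements. Therefore
$$
\df(H)\ge(k-c-\e)n-C,
$$
where $C$ is independent of $m$. Letting $m\to\infty$ and then $\e\to0$, we get $\vd(G)\ge k-c$.
\end{proof}

\end{document}
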